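\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HFh}{\widehat{\mathit{HF}}}
\newcommand{\CFh}{\widehat{\mathit{CF}}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\ps}{\mathbf{p}}
\newcommand{\xs}{\mathbf{x}}
\newcommand{\ys}{\mathbf{y}}
\newcommand{\as}{\boldsymbol{\alpha}}
\newcommand{\bs}{\boldsymbol{\beta}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tors}{Tors}

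\title{The hat Heegaard Floer graph TQFT via fiber sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zemke's theorem that hat Heegaard Floer homology is functorial under graph cobordisms. Summing a graph cobordism with $[0,1]\times S^3$ along the graph produces a connected cobordism with connected ends, and we take its Ozsv\'ath--Szab\'o map. The proof needs no contact geometry and no relations between elementary graphs. As an application, we rederive the formula for the action of the fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer homology, due to Ozsv\'ath and Szab\'o \cite{OSDisks}, assigns a vector space $\HFh(Y,z)$ over $\bF=\Z/2\Z$ to a closed, connected, oriented 3-manifold with a basepoint. A connected cobordism $X$ between two such manifolds, together with a path joining the basepoints, induces a map
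\[
F_X\colon \HFh(Y_0,z_0)\to \HFh(Y_1,z_1);
\]
see \cite{OSTriangles}. The groups also make sense for disconnected manifolds and for several basepoints \cite{OSLinks}. Zemke \cite{ZHat} extended the maps to this setting by replacing the path with a graph. We show that his extension can be obtained from the original maps by a topological construction.

\subsection{Maps for graph cobordisms}

Throughout, manifolds are smooth and oriented, and $I=[0,1]$.

\begin{define}
A \emph{multi-pointed 3-manifold} $(Y,\ps)$ is a closed 3-manifold, possibly disconnected or empty, with a finite subset $\ps$ that meets every component. A \emph{graph cobordism} $(W,\Gamma)\colon (Y_0,\ps_0)\to (Y_1,\ps_1)$ is a compact cobordism $W$ with an embedded finite graph $\Gamma$. The graph has no isolated vertices, and it meets $\partial W$ exactly in $\ps_0\cup\ps_1$, at vertices of valence 1.
\end{define}

Our main purpose is a new proof of the following result.

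\begin{thm}[{\cite[Theorem~1.2]{ZHat}}]\label{thm:main}
Every graph cobordism $(W,\Gamma)\colon (Y_0,\ps_0)\to(Y_1,\ps_1)$ induces a well-defined linear map
\[
\Fh_{W,\Gamma}\colon \HFh(Y_0,\ps_0)\to \HFh(Y_1,\ps_1),
\]
natural under diffeomorphisms, with the following properties.
\begin{enumerate}
\item The product $(I\times Y,I\times\ps)$ induces the identity.
\item If $(W,\Gamma)=(W_2,\Gamma_2)\cup(W_1,\Gamma_1)$, then $\Fh_{W,\Gamma}=\Fh_{W_2,\Gamma_2}\circ \Fh_{W_1,\Gamma_1}$.
\item If $W$ is connected and $\Gamma$ is a path from $Y_0$ to $Y_1$, then $\Fh_{W,\Gamma}$ is the Ozsv\'ath--Szab\'o map.
\end{enumerate}
\end{thm}

The construction is as follows. Join $Y$ to a single copy of $S^3$ by one neck at each basepoint. The result is connected and has one basepoint, $\infty\in S^3$, and its Floer complex is that of $(Y,\ps)$. Likewise, place a copy of $\Gamma$ in $I\times S^3$, delete neighborhoods of both copies, and glue the complements. This gives a connected cobordism containing the path $I\times\{\infty\}$, and $\Fh_{W,\Gamma}$ is its Ozsv\'ath--Szab\'o map. Graphs do not knot in dimension four, so this cobordism is unique up to Gluck twists. A Gluck twist does not change the map, because on a Heegaard diagram it is a Dehn twist inside the region of the basepoint.

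The proof occupies Section~\ref{sec:construction}. Afterwards we compute the maps for elementary graph cobordisms, and check that our maps are equal to Zemke's (Proposition~\ref{prop:compare}).

\subsection{The action of the fundamental group}

Dragging $p\in\ps$ around a loop $\gamma$ gives a diffeomorphism of $(Y,\ps)$, and hence an automorphism $\gamma_*$ of $\HFh(Y,\ps)$. Let $\Phi_p$ be the map of the \emph{broken path cobordism}, which is obtained from $(I\times Y,I\times\ps)$ by erasing $(\frac13,\frac23)\times\{p\}$ from the graph. We also reprove the following formula, which was conjectured by Juh\'asz.

\begin{thm}[{\cite[Theorem~1.3]{ZHat}}]\label{thm:pi1}
For $p\in\ps$ and $\gamma\in\pi_1(Y,p)$, we have
\[
\gamma_*=\id+\Phi_p\circ A_{[\gamma]},
\]
where $A$ is the usual action of $H_1(Y;\Z)/\Tors$.
\end{thm}

In our model $\gamma_*$ slides one foot of a neck around $\gamma$, and the formula records the effect of this slide on first homology.

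\subsection{Earlier work}

The proof of Theorem~\ref{thm:main} in \cite{ZHat} applies Juh\'asz's sutured TQFT \cite{JCob} to the complement of $\Gamma$. In addition to the handle maps, it therefore rests on the Honda--Kazez--Mati\'c gluing map \cite{HKM}, on the invariance and composition law of that map and its compatibility with handle maps, and on the uniqueness of tight contact structures on punctured connected sums of $S^1\times S^2$. Of these ingredients we keep only the theory of the handle maps, for connected manifolds with one basepoint. Zemke later gave two other constructions, one from elementary pieces and the relations among them \cite{ZGraph}, and one from link Floer homology \cite{ZLink}. They are much longer, but they also treat $\CF^-$, which our argument does not.

Several ideas below have precedents. The isomorphism in Lemma~\ref{lem:iota} is an instance of Juh\'asz's product decomposition formula \cite{JDisks}, and appears in \cite{JZ} as a composite of contact 0- and 1-handle maps. Gluing in an auxiliary piece in order to apply a closed theory is the method of Kronheimer and Mrowka \cite{KM}. Graph cobordisms are related to connected sums in \cite[Proposition~5.2]{HMZ}. When $\Gamma$ contains a circle, our construction performs surgery on it, in keeping with the surgery formulas of \cite[Proposition~5.4]{ZSum} and \cite[Proposition~7.2]{DLVW}. Those formulas are deduced from the graph and link TQFTs, and we do not use them.

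\section{Background}

\subsection{Heegaard Floer homology}

Let $\cH=(\Sigma,\as,\bs,\ps)$ be a weakly admissible Heegaard diagram embedded in $(Y,\ps)$. A \emph{region} is a component of $\Sigma\setminus(\as\cup\bs)$. The complex $\CFh(\cH)$ is generated by the points of $\mathbb{T}_\alpha\cap\mathbb{T}_\beta\subset\Sym^{|\as|}(\Sigma)$. Its differential counts holomorphic disks of index 1 that have multiplicity $n_p=0$ at each $p\in\ps$. For disconnected $Y$ it is the tensor product of the complexes of the components, and for $Y=\emptyset$ it is $\bF$.

We use naturality in the following form \cite{OSDisks,JDisks,JTZ}. Any two diagrams of $(Y,\ps)$ are related by \emph{Heegaard moves}: isotopies and handleslides of the curves, stabilizations and destabilizations, ambient isotopies, and changes of almost complex structure. If the diagrams agree in small balls around $\ps$, the moves can be made outside those balls. Each move induces an isomorphism on homology, by a continuation map, a triangle map or an identification of generators. The composite depends only on the first and last diagrams, and this defines $\HFh(Y,\ps)$. Diffeomorphisms act by pushing diagrams forward, and those isotopic to the identity relative to $\ps$ act trivially.

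We also use a standard consequence of positivity of intersections.

\begin{itemize}
\item[(L)] Let $U\subset\Sigma$ be a connected neighborhood of a basepoint, with closure disjoint from the attaching curves, and use almost complex structures that are split over $U$. Then the disks and triangles counted by the hat differential, continuation maps and triangle maps all lie in $\Sym^{|\as|}(\Sigma\setminus U)$.
\end{itemize}

Indeed, their multiplicity is constant on $U$ and vanishes at the basepoint.

\subsection{The Ozsv\'ath--Szab\'o cobordism maps}

A \emph{path cobordism} $X\colon(Y_0,z_0)\to(Y_1,z_1)$ is a connected cobordism between connected, nonempty 3-manifolds, with an embedded path from $z_0$ to $z_1$. We write $F_X$ for its hat map, summed over $\Spin^c$ structures.

\begin{thm}[\cite{OSTriangles}]\label{thm:OS}
The maps $F_X$ satisfy $F_{I\times Y}=\id$ and $F_{X_2\cup X_1}=F_{X_2}\circ F_{X_1}$. If a diffeomorphism $X\to X'$ of path cobordisms restricts to $d_0$ and $d_1$ on the ends, then $F_{X'}\circ(d_0)_*=(d_1)_*\circ F_X$.
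\end{thm}

The dependence on the path, and the naturality needed in the proof, are treated in \cite{JTZ,JSurgery,JCob}. This part of the theory involves handle maps only. Theorem~\ref{thm:main} will use nothing from Floer theory beyond what has been stated so far.

\subsection{Handles and the homology action}\label{sec:handles}

The facts in this subsection are needed from Section~\ref{sec:elementary} on. For $h\in H_1(Y;\Z)$, the map $A_h$ counts the same disks as the differential, weighted by the intersection number of their $\as$-boundary with a curve on $\Sigma$ representing $h$. It is additive in $h$, and $d_*A_h=A_{d(h)}d_*$ for a diffeomorphism $d$. If $h_0\in H_1(Y_0)$ and $h_1\in H_1(Y_1)$ are homologous in a path cobordism $X$, then by \cite{OSTriangles}
\begin{equation}\label{eq:equivariance}
F_X\circ A_{h_0}=A_{h_1}\circ F_X.
\end{equation}

Given a diagram of $(Y,z)$, attach a tube with both feet in the region of $z$, and add two meridians of the tube which meet in two points $\theta^\pm$. This is a diagram of $Y\#(S^1\times S^2)$, and its homology is $\HFh(Y,z)\otimes\langle\theta^+,\theta^-\rangle$. For $\mu=[S^1\times\mathrm{pt}]$ and $h\in H_1(Y)$, we have
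\begin{equation}\label{eq:action}
A_\mu(\xs\otimes\theta^+)=\xs\otimes\theta^-,\qquad A_\mu(\xs\otimes\theta^-)=0,\qquad A_h(\xs\otimes\theta^\pm)=A_h(\xs)\otimes\theta^\pm;
\end{equation}
see \cite[Proposition~6.4]{OSProperties}. By definition \cite{OSTriangles}, the 1-handle map sends $\xs$ to $\xs\otimes\theta^+$, and the 3-handle map sends $\xs\otimes\theta^-$ to $\xs$ and $\xs\otimes\theta^+$ to $0$.

\section{Construction of the graph TQFT}\label{sec:construction}

Write $S^3=\R^3\cup\{\infty\}$, let $P=(\R^2\times\{0\})\cup\{\infty\}$, and let $r(x_1,x_2,x_3)=(-x_1,x_2,x_3)$.

\subsection{Summing at the basepoints}

A \emph{marking} of $(Y,\ps)$ consists of orientation-preserving embeddings $c_p\colon D^3\to Y$, with $c_p(0)=p$ and with disjoint images $B_p$, together with points $a_p\in\R^2\times\{0\}$ at mutual distance greater than 2. Put $B=\bigcup_{p\in\ps}B_p$. The marking defines an orientation-reversing embedding
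\[
e\colon B\to\R^3,\qquad e(c_p(x))=a_p+r(x),
\]
and we denote the marking by $e$ as well. Set
\[
Y^e=(Y\setminus\Int B)\cup_e (S^3\setminus\Int e(B)).
\]
This is a closed, connected, oriented 3-manifold, based at $\infty$.

Call a diagram $\cH$ of $(Y,\ps)$ \emph{adapted} to $e$ if its curves miss $B$ and its $\as$-handlebody meets each $B_p$ in $c_p(\{x_3\le0\})$. Any diagram becomes adapted after an isotopy. For such a diagram, put
\[
\Sigma^e=(\Sigma\setminus\Int B)\cup_e(P\setminus\Int e(B)),\qquad \cH^e=(\Sigma^e,\as,\bs,\infty).
\]

\begin{lem}\label{lem:iota}
The diagram $\cH^e$ is an admissible diagram of $(Y^e,\infty)$, and $\CFh(\cH^e)=\CFh(\cH)$. The resulting isomorphism
\[
\iota_e\colon\HFh(Y,\ps)\to\HFh(Y^e,\infty)
\]
does not depend on $\cH$.
\end{lem}

\begin{proof}
The $\as$-disks cut the $\as$-side of $\Sigma$ into balls, one for each basepoint. In $Y^e$, each of these balls is joined along one disk to the lower half of $S^3$, so their union with that half is a single ball. The same holds for $\bs$, and so $\cH^e$ is a Heegaard diagram of $Y^e$.

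The two diagrams have the same generators and the same periodic domains. The surface $P\setminus\Int e(B)$ is connected, contains $\infty$, and misses the curves. By (L), both differentials count the same disks in $\Sym^{|\as|}(\Sigma\setminus B)$. (If $Y$ is disconnected, the relevant component of this space is a product over the components of $Y$.)

Two adapted diagrams are related by Heegaard moves outside $B$. Each of these is also a Heegaard move between the corresponding diagrams of $Y^e$, and by (L) it induces the same map there.
\end{proof}

\subsection{Summing along the graph}

Let $(W,\Gamma)\colon(Y_0,\ps_0)\to(Y_1,\ps_1)$ be a graph cobordism. A component of $W$ that misses $\Gamma$ is closed. We add to $\Gamma$ a small arc in each such component; this is unique up to isotopy and compatible with composition. Thus we may assume that $\Gamma$ meets every component of $W$.

Choose markings $e_i\colon B_i\to\R^3$ of the two ends. Choose a regular neighborhood $N$ of $\Gamma$ with $N\cap Y_i=B_i$. It consists of a 4-ball around each interior vertex and a tube $I\times D^3$ around each edge. Finally, choose an orientation-reversing embedding
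\[
E\colon N\to I\times\R^3
\]
which equals $\id\times e_i$ on a collar of $B_i$, taking $B_i$ to $\{i\}\times\R^3$, and which takes the rest of $N$ to the interior. To construct $E$, embed the vertex balls, join them by disjoint arcs, and thicken the arcs. The framings prescribed at the two ends of an arc extend over it because $W$ and $I\times\R^3$ are both oriented. The \emph{fiber sum} is
\[
W^E=\overline{W\setminus N}\ \cup_E\ \overline{(I\times S^3)\setminus E(N)}.
\]
The second piece is connected, and every component of the first is glued to it. Hence $W^E$, with the path $I\times\{\infty\}$, is a path cobordism from $Y_0^{e_0}$ to $Y_1^{e_1}$. We define
\begin{equation}\label{eq:definition}
\Fh_{W,\Gamma}=\iota_{e_1}^{-1}\circ F_{W^E}\circ\iota_{e_0}.
\end{equation}

\subsection{Invariance}

Let $\rho\colon S^1\to SO(3)$ be a loop which makes one full turn about the $x_3$-axis over an arc $K\subset S^1$, and which is the identity elsewhere. Define a diffeomorphism of $S^1\times S^2$ by $\tau(t,x)=(t,\rho_tx)$. A \emph{Gluck twist} removes a copy of $D^2\times S^2$ from the interior of a 4-manifold and glues it back by $\tau$.

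\begin{lem}\label{lem:gluck}
A Gluck twist away from the path does not change the map of a path cobordism.
\end{lem}

\begin{proof}
Let $X\colon(Y_0,z_0)\to(Y_1,z_1)$ be the cobordism. Join $D^2\times S^2$ to a collar of $Y_0$ by a thickened arc that misses the path and $K\times S^2$. The union is a path cobordism $X_1$ from $Y_0$ to $Y'=Y_0\#(S^1\times S^2)$, and the rest of $X$ is a path cobordism $X_2$ from $Y'$ to $Y_1$. The Gluck twist reglues $X_1$ to $X_2$ by $\tau$, extended over $Y'$ by the identity. By Theorem~\ref{thm:OS}, it replaces $F_{X_2}\circ F_{X_1}$ with $F_{X_2}\circ\tau_*\circ F_{X_1}$. We show that $\tau_*=\id$.

Let $C\subset S^2$ be the equator. A diagram of $S^1\times S^2$ is given by the torus $S^1\times C$, with two small perturbations of $\{t_0\}\times C$ that meet twice, where $t_0\notin K$. Its regions are two bigons and an annulus containing $K\times C$. Form the connected sum with a diagram of $(Y_0,z_0)$, joining the annulus to the region of $z_0$. Then $\tau$ preserves this diagram of $Y'$, and acts on it by a Dehn twist supported in the region of $z_0$. So $\tau$ fixes every generator, and changes the almost complex structure only over a set $U$ as in (L). The continuation map which undoes this change does not see $U$. It is therefore the continuation map of a constant family, which is the identity.
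\end{proof}

Twists at the basepoint itself are handled in a similar spirit in \cite{JTZ,GM}.

\begin{prop}\label{prop:invariance}
The map \eqref{eq:definition} is independent of $E$, of $N$, and of the markings.
\end{prop}

\begin{proof}
\emph{The embedding.} Let $E$ and $E'$ be two choices. A compactly supported isotopy of $I\times\R^3$ relative to the boundary does not change the path cobordism $W^{E'}$, so we may isotope $E'$ freely. By the disk theorem, we may assume that $E'=E$ on the vertex balls. The complement of their images is a simply connected 4-manifold. In it, the cores of the tubes give two systems of arcs with the same endpoints. These systems are homotopic, and a generic homotopy of arcs in a 4-manifold is an isotopy. So we may assume that $E'=E$ on the cores as well.

By uniqueness of tubular neighborhoods, we can now arrange that $E'(t,x)=E(t,\sigma_tx)$ on each tube $I\times D^3$. Here $\sigma$ is a loop in $SO(3)$, which may be changed by any based homotopy. Since $\pi_1(SO(3))=\Z/2\Z$, it suffices to treat the case where $\sigma$ is a full turn about the $x_3$-axis on one tube, and is constant on the others.

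The side $I\times S^2$ of that tube has a bicollar $I\times[-1,1]\times S^2$ in $W^E$, disjoint from the path. The manifold $W^{E'}$ is obtained by cutting this bicollar along $I\times\{0\}\times S^2$ and regluing by $(t,x)\mapsto(t,\sigma_tx)$. Reparametrizing the half $I\times[0,1]\times S^2$ by $(t,s,x)\mapsto(t,s,\sigma_tx)$ moves the regluing to $I\times\{1\}\times S^2$. Thus $W^{E'}$ is a Gluck twist of $W^E$, with $D^2=I\times[-1,1]$ and $K=I\times\{1\}$. Lemma~\ref{lem:gluck} applies.

\emph{The neighborhood.} Two choices of $N$ are related by an isotopy of $W$ relative to $\partial W$. Transporting $E$ by this isotopy does not change $W^E$.

\emph{The markings.} Let $e=(c_p,a_p)$ and $e'=(c_p',a_p')$ be markings of $(Y_0,\ps_0)$. By the disk theorem, there is an isotopy $f_t$ of $Y_0$, starting at the identity and fixing $\ps_0$, with $f_1c_p=c_p'$ for all $p$. By sliding the unit balls along the plane, we obtain an isotopy $g_t$ of $S^3$ which starts at the identity, preserves $P$, is fixed near $\infty$, and satisfies $g_1(a_p+x)=a_p'+x$ for $x\in D^3$. Then $g_1e=e'f_1$, so $f_1$ and $g_1$ combine to a diffeomorphism $d\colon Y_0^e\to Y_0^{e'}$. It takes $\cH^e$ to $(f_1\cH)^{e'}$, whence
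\[
d_*\circ\iota_e=\iota_{e'}\circ(f_1)_*=\iota_{e'}.
\]
Spreading the isotopies over collars of the incoming ends gives diffeomorphisms $f$ of $(W,\Gamma)$ and $g$ of $I\times S^3$. For the marking $e'$ we may use $f(N)$ and $E'=gEf^{-1}$. Then $f$ and $g$ combine to a diffeomorphism $W^E\to W^{E'}$ of path cobordisms, equal to $d$ on the incoming end and to the identity on the outgoing end. Therefore
\[
F_{W^{E'}}\circ\iota_{e'}=F_{W^{E'}}\circ d_*\circ\iota_e=F_{W^E}\circ\iota_e.
\]
The outgoing marking is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map is well defined by Proposition~\ref{prop:invariance}. It is natural under diffeomorphisms, since all the choices can be transported by a diffeomorphism.

For (1), take $N=I\times B$ and $E=\id\times e$. Then $W^E=I\times Y^e$, which induces the identity.

For (2), make choices $(N_1,E_1)$ and $(N_2,E_2)$ that use the same marking of the middle level. Stacking $E_1$ and $E_2$ gives an embedding $E$ of the regular neighborhood $N_1\cup N_2$ of $\Gamma$, and $W^E=W_2^{E_2}\cup W_1^{E_1}$. Now apply Theorem~\ref{thm:OS}.

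For (3), identify $N$ with $I\times D^3$, mark $Y_i$ by the ball $\{i\}\times D^3$ and the point $a=0$, and take $E=\id\times r$. The map $x\mapsto r(x)/|x|^2$ is an orientation-preserving diffeomorphism $S^3\setminus\Int D^3\to D^3$. It agrees with $r$ on the boundary, sends $\infty$ to $0$, and preserves the sign of $x_3$. It therefore identifies $(W^E,I\times\{\infty\})$ with $(W,\Gamma)$, and each diagram $\cH^{e_i}$ with $\cH$. Under these identifications $\iota_{e_i}=\id$, so $\Fh_{W,\Gamma}=F_W$.
\end{proof}

The construction uses $\Gamma$ only through the isotopy class of $N$. In particular, the map is unchanged when we attach to $\Gamma$ a \emph{whisker}, that is, an edge with a free end in the interior of $W$.

\section{Elementary graph cobordisms}\label{sec:elementary}

Let $q\in Y\setminus\ps$, and let $\lambda$ be an embedded path to $q$ from some $p_0\in\ps$, missing the other basepoints. Choose a diagram $\cH$ of $(Y,\ps)$ in which $\lambda$ lies in the region of $p_0$. Surround $q$ by a small $\alpha$ circle and a small $\beta$ circle that meet twice. This gives a diagram $\cH_q$ of $(Y,\ps\cup\{q\})$.

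Choose a marking $e'$ to which $\cH_q$ is adapted, and let $e$ be its restriction to $\ps$. Then $\cH_q^{e'}$ is obtained from $\cH^e$ by attaching a tube with feet at $q$ and $a_q$, both in the region of $\infty$, and the new circles are meridians of this tube. This is the situation of Section~\ref{sec:handles}. Thus $Y^{e'}=Y^e\#(S^1\times S^2)$, where $\mu$ is the path $\lambda$ closed up through $S^3$, and
\[
\HFh(Y,\ps\cup\{q\})=\HFh(Y,\ps)\otimes\langle\theta^+,\theta^-\rangle.
\]
From now on we suppress $\iota_e$ and $\iota_{e'}$. By (L), they commute with $A_h$ for $h\in H_1(Y)$.

\subsection{Free-stabilization cobordisms}

Let $S_q^+$ and $S_q^-$ be the maps of the graphs in $I\times Y$ obtained by adding to $I\times\ps$ the arcs $[\frac12,1]\times\{q\}$ and $[0,\frac12]\times\{q\}$, respectively.

\begin{lem}\label{lem:free}
We have $S_q^+(\xs)=\xs\otimes\theta^+$, $S_q^-(\xs\otimes\theta^-)=\xs$ and $S_q^-(\xs\otimes\theta^+)=0$.
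\end{lem}

\begin{proof}
Summing along $I\times\ps$ gives $I\times Y^e$. For $S_q^+$, summing along the remaining arc removes two half-balls, which meet the outgoing end in $B_q$ and $e'(B_q)$, and identifies the two exposed 3-balls. This attaches a 1-handle with feet at $q$ and $a_q$. The fiber sum for $S_q^-$ is the dual 3-handle cobordism. The formulas are thus those of Section~\ref{sec:handles}.
\end{proof}

\subsection{Merge and split cobordisms}

Add to $I\times\ps$ an edge that rises from $(\frac12,p_0)$ to $(1,q)$ over $\lambda$, and let $\Sp_\lambda$ be the induced map. Let $M_\lambda$ be the map of the same graph turned upside down.

\begin{lem}\label{lem:split}
We have $\Sp_\lambda(\xs)=\xs\otimes\theta^-$, $M_\lambda(\xs\otimes\theta^+)=\xs$ and $M_\lambda(\xs\otimes\theta^-)=0$.
\end{lem}

\begin{proof}
In either cobordism, $\lambda$ can be pushed across a triangle into the graph. So in the fiber sum, $\mu$ is homotopic into $\overline{(I\times S^3)\setminus E(N)}$, which is simply connected. By \eqref{eq:equivariance}, $A_\mu\Sp_\lambda=0$ and $M_\lambda A_\mu=0$. By \eqref{eq:action}, it follows that $\Sp_\lambda(\xs)=\ys\otimes\theta^-$ for some $\ys$, and that $M_\lambda(\xs\otimes\theta^-)=0$. The composites $S_q^-\Sp_\lambda$ and $M_\lambda S_q^+$ are induced by $I\times\ps$ with a whisker, so both are the identity. Lemma~\ref{lem:free} now gives $\ys=\xs$ and $M_\lambda(\xs\otimes\theta^+)=\xs$.
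\end{proof}

\subsection{Comparison with the sutured construction}

The next result necessarily quotes the computations of the sutured maps in \cite{ZHat}. Nothing else in this paper depends on it.

\begin{prop}\label{prop:compare}
If $\Gamma$ meets every component of $W$, then $\Fh_{W,\Gamma}$ equals the map defined in \cite{ZHat}.
\end{prop}

\begin{proof}
Both constructions are functorial, are natural under diffeomorphisms, and depend on $\Gamma$ only through $N$. So we may assume that all vertices have valence 1 or 3, and we may attach whiskers at will. Fix a generic Morse function on $W$. Attach finitely many whiskers so that every local extremum is a free end of $\Gamma$, and every component of every regular level meets $\Gamma$. After a small isotopy, $\Gamma$ misses the other critical points, the function is Morse on the edges, and each trivalent vertex has edges on both sides of its level. A short whisker turns each turning point of an edge into such a vertex. Cutting along regular levels now decomposes $(W,\Gamma)$ into products and pieces of three kinds.

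\emph{Free-stabilizations and their reverses, merges and splits.} Lemmas~\ref{lem:free} and~\ref{lem:split} give the same formulas as \cite[Lemmas~4.1 and~4.2]{ZHat}.

\emph{A 0- or 4-handle containing a radial arc, next to a product.} The fiber sum is a cylinder between $Y^e$ and $Y^e\#S^3$, and their diagrams differ by a connected sum with a sphere carrying no curves. So our map is the tautological one, as is the sutured map.

\emph{A 1-, 2- or 3-handle attached away from vertical strands.} The fiber sum is the same handle attached to $I\times Y^e$, and the sutured map is the handle map of \cite{JCob}. For 1- and 3-handles, the latter is given by the formulas of Section~\ref{sec:handles}, for a tube with feet in regions containing basepoints. For 2-handles, it counts triangles missing the basepoints, in a triple subordinate to the framed knot. The operation $\cH\mapsto\cH^e$ turns these diagrams into diagrams defining the Ozsv\'ath--Szab\'o handle maps of $Y^e$. The maps agree by (L).
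\end{proof}

\section{The broken path cobordism}

Keep the notation of Section~\ref{sec:elementary}. The composition law gives
\begin{equation}\label{eq:broken}
\Phi_q=S_q^+\circ S_q^-\qquad\text{and}\qquad \Phi_p\circ S_q^+=S_q^+\circ\Phi_p\quad(p\in\ps),
\end{equation}
since in each equation the two sides are induced by isotopic graphs.

This is all that the proof of Theorem~\ref{thm:pi1} requires. To make that theorem explicit on a diagram, we also identify $\Phi_p$ with a count of disks, by the argument of \cite[Section~5]{ZHat}. Let $D_p$ count the holomorphic disks of index 1 that have multiplicity 1 at $p$ and multiplicity 0 at the other basepoints.

\begin{prop}
The map $D_p$ induces $\Phi_p$ on $\HFh(Y,\ps)$.
\end{prop}

\begin{proof}
Work in one $\Spin^c$ structure at a time. The complex $\CF^-$ has a variable $U_p$ for each basepoint, and $D_p$ is the coefficient of $U_p$ in its differential $\partial^-$. The map of a Heegaard move lifts to a chain map $\Psi$ of these complexes. Comparing coefficients of $U_p$ in $(\partial^-)^2=0$ and in $\partial^-\Psi=\Psi\partial^-$ shows that $D_p$ induces a map on $\HFh(Y,\ps)$ which is independent of the diagram.

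By \cite[Proposition~6.5]{OSLinks} and its proof, for a suitable almost complex structure the differential of $\CF^-(\cH_q)$ is
\[
\partial^-(\xs\otimes\theta^+)=\partial^-\xs\otimes\theta^+,\qquad
\partial^-(\xs\otimes\theta^-)=\partial^-\xs\otimes\theta^-+(U_q+U_{p_0})\,\xs\otimes\theta^+.
\]
With Lemma~\ref{lem:free}, this shows that \eqref{eq:broken} also holds with $D$ in place of $\Phi$. The first equation of \eqref{eq:broken} then proves the proposition for any basepoint that is not alone in its component. For an arbitrary $p$, add a basepoint $q$ to its component. The second equation gives $S_q^+D_p=D_pS_q^+=\Phi_pS_q^+=S_q^+\Phi_p$, and $S_q^+$ is injective.
\end{proof}

\section{The action of the fundamental group}

\begin{proof}[Proof of Theorem~\ref{thm:pi1}]
Suppose first that the moving basepoint is not alone in its component. Call it $q$, write $\ps$ for the other basepoints, and use the notation of Section~\ref{sec:elementary}. Let $g$ be the diffeomorphism that drags $q$ around $\gamma$, isotoped relative to the basepoints to be the identity on the marked balls.

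The map $\id\times g$ preserves the graph cobordism defining $S_q^+$, and $g$ is isotopic to the identity relative to $\ps$. Hence $\gamma_*S_q^+=S_q^+$, that is,
\[
\gamma_*(\xs\otimes\theta^+)=\xs\otimes\theta^+.
\]
Next, $g$ extends by the identity to a diffeomorphism of $Y^{e'}$, which also induces $\gamma_*$. Since $g$ drags the endpoint of $\lambda$ around $\gamma$, this extension takes $\mu$ to $\mu\pm[\gamma]$. By \eqref{eq:action},
\[
\gamma_*(\xs\otimes\theta^-)=\gamma_*A_\mu(\xs\otimes\theta^+)=(A_\mu+A_{[\gamma]})(\xs\otimes\theta^+)=\xs\otimes\theta^-+A_{[\gamma]}(\xs)\otimes\theta^+.
\]
By \eqref{eq:broken} and Lemma~\ref{lem:free}, $\Phi_q$ sends $\xs\otimes\theta^-$ to $\xs\otimes\theta^+$ and kills $\xs\otimes\theta^+$. So the last two displays say that $\gamma_*=\id+\Phi_qA_{[\gamma]}$.

Now let $p\in\ps$ be arbitrary. Add a basepoint $q$ to its component, outside the support of the dragging isotopy. We have just proved the formula on $\HFh(Y,\ps\cup\{q\})$. The injective map $S_q^+$ commutes with $\gamma_*$ by naturality, with $A_{[\gamma]}$ by \eqref{eq:action}, and with $\Phi_p$ by \eqref{eq:broken}. The formula therefore holds on $\HFh(Y,\ps)$.
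\end{proof}

\end{document}
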